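\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cN{{\mathcal N}}
\newcommand\cT{{\mathcal T}}
\newcommand\bE{{\mathbb E}}
\newcommand\bN{{\mathbb N}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\rd{{\mathrm d}}
\newcommand\ve{\varepsilon}

\begin{document}

\title[Optimal rates for the quenched variance]{Optimal almost sure rates for the quenched variance of random sequences of transformations}
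\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider compositions of maps with uniform fiberwise decay of correlations and loss of memory, selected by a strongly mixing, asymptotically mean stationary process. We find the best possible almost sure rate at which the quenched variance approaches its limit. This improves a theorem of Hella and Stenlund for all values of its parameters, and shows that its assumption on the speed of approach to stationarity can be deleted. In particular, the variance obeys a law of the iterated logarithm if the mixing rate $\alpha$ and the fiberwise rate $\eta$ satisfy $\sum\alpha(k)<\infty$ and $\sum\sqrt k\,\eta(k)<\infty$, and neither condition can be relaxed.
\end{abstract}

\maketitle

\section{The problem}\label{sec:problem}

Let $(\Omega_0,\cE)$ and $(X,\cB)$ be measurable spaces, with a self-map $T_a$ of $X$ attached to each $a\in\Omega_0$. Write $\bZ_+=\{1,2,\dots\}$ and $\bN=\{0,1,\dots\}$. A probability measure $\bP$ on $(\Omega,\cF)=(\Omega_0^{\bZ_+},\cE^{\bZ_+})$ selects a sequence $\omega=(\omega_n)_{n\ge1}$, and with it the compositions
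\[
\varphi(n,\omega)=T_{\omega_n}\circ\dots\circ T_{\omega_1},\qquad \varphi(0,\omega)=\mathrm{id}_X,
\]
which we take to be jointly measurable in $(\omega,x)$. The left shift $\tau$ on $\Omega$ need not preserve~$\bP$. For a probability measure $\mu$ on $X$ and a bounded measurable $f:X\to\bR$, put
\[
f_i=f\circ\varphi(i,\omega),\qquad \bar W_n=\frac1{\sqrt n}\sum_{i=0}^{n-1}\bigl(f_i-\mu(f_i)\bigr),\qquad \sigma_n^2(\omega)=\mu(\bar W_n^2).
\]
A quenched central limit theorem compares $\bar W_n$ with $\cN(0,\sigma^2)$, where $\sigma^2$ is not random. Methods for a fixed sequence of maps compare it with $\cN(0,\sigma_n^2(\omega))$ instead. The cost of passing from one to the other is governed by
\[
\Delta_n(\omega)=|\sigma_n^2(\omega)-\sigma^2|,
\]
and our aim is to find the almost sure size of this quantity.

Hella and Stenlund~\cite{HS} studied the question under four assumptions, recalled in Sections~\ref{sec:fluct} and~\ref{sec:mean}. Fiberwise correlations decay like $n^{-\psi}$, $\psi>1$; memory is lost at the same rate; the selection process is strongly mixing at rate $n^{-\gamma}$, $\gamma>0$; and $\bP$ is asymptotically mean stationary, at rate $n^{-\zeta}$, $\zeta>0$. Their main result \cite[Theorem~4.1]{HS} is that, for every $\delta>0$, almost surely
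\begin{equation}\label{eq:old}
\Delta_n=O\bigl(n^{-\frac12\min\{1,\psi-1,\gamma\}}\log^{\frac32+\delta}n\bigr).
\end{equation}
Here the logarithmic factor is to be replaced by $n^\delta$ if $\min\{\psi-1,\gamma\}=1$, and a term $n^{\zeta/\psi-\zeta}$ is to be added if $\zeta<1$.

Throughout, $t_n=\log\log n$, and $n\ge16$ whenever $t_n$ appears, so that $t_n\ge1$. Assuming no rate in the asymptotic mean stationarity, we prove that almost surely
\begin{equation}\label{eq:new}
\Delta_n=O\bigl(\rho_\psi(n)+n^{-\frac{\gamma}{1+\gamma}}\log^{\frac1{1+\gamma}+\delta}n\bigr),
\qquad
\rho_\psi(n)=\begin{cases}
(t_n/n)^{1/2},&\psi>\frac32,\\
(t_n/n)^{1/2}\log n,&\psi=\frac32,\\
(t_n/n)^{\psi-1},&1<\psi<\frac32.
\end{cases}
\end{equation}
Thus the exponent of convergence rises from
\[
\min\Bigl\{\frac12,\ \frac{\psi-1}2,\ \frac\gamma2,\ \zeta-\frac\zeta\psi\Bigr\}
\qquad\text{to}\qquad
\min\Bigl\{\frac12,\ \psi-1,\ \frac\gamma{1+\gamma}\Bigr\}.
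\]
The term $\rho_\psi$ is optimal, iterated logarithm included. The second term in~\eqref{eq:new} is an instance of a series test, which we show to be necessary as well as sufficient. The results cover every summable non-increasing fiberwise rate $\eta$, for which the optimal first term is
\begin{equation}\label{eq:rho}
\rho(n)=\sum_{k=1}^\infty\eta(k)\min\bigl\{1,\sqrt{kt_n/n}\bigr\}.
\end{equation}
Splitting the sum at $k=n/t_n$ shows that $\rho\asymp\rho_\psi$ when $\eta(k)\asymp k^{-\psi}$.

\begin{remark}
The gain has two sources. First, in place of a single second moment estimate we split $n\sigma_n^2$ according to the range of its dependence on $\omega$, and prove a maximal inequality that is uniform in the range. Second, a strongly mixing, asymptotically mean stationary measure turns out to agree on tail events with a strongly mixing measure that is invariant under a power of $\tau$. Almost sure rates are tail properties, and so $\zeta$ plays no role.
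\end{remark}

The results of~\cite{HS} were applied to random intermittent maps by Hella--Lepp\"anen~\cite{HL} and Nicol--Pereira--T\"or\"ok~\cite{NPT}, and they enter the quenched bounds of Lepp\"anen--Stenlund~\cite{LS}. Dragi\v{c}evi\'c--Hafouta--Lepp\"anen~\cite{DHL} and Hafouta--Lepp\"anen~\cite{HafL} obtain quenched rates for systems whose correlation bounds are not uniform in $\omega$, a situation not treated here. We know of no earlier sharpening of~\eqref{eq:old} under its own hypotheses.

Several of our tools come from the theory of mixing sequences. Approximation by functions of finitely many coordinates is classical, and the threshold $\psi-1=\frac12$ matches the one in McLeish~\cite{McL}. The exponent $\gamma/(1+\gamma)$ is familiar from the strong laws of Berbee~\cite{Ber} and Rio~\cite{RioMZ} for bounded mixing sequences. We use Rio's coupling lemma~\cite{RioBook} and his law of the iterated logarithm~\cite{RioLIL}, and Lemma~\ref{lem:one} is a variant of the Fuk--Nagaev inequalities in \cite[Chapter~6]{RioBook} and Dedecker--Gou\"ezel--Merlev\`ede~\cite{DGM}. The link between asymptotic mean stationarity and the tail sigma-algebra goes back to Gray--Kieffer~\cite{GK}. Regenerative counterexamples like the one in Appendix~\ref{app:opt} are standard; see~\cite{DMR,DGM}.

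\medskip
\noindent{\bf Structure of the paper.} Section~\ref{sec:fluct} bounds $\sigma_n^2-\bE\sigma_n^2$ without any form of stationarity. Section~\ref{sec:mean} shows that $\bE\sigma_n^2$ can be replaced by $\sigma^2$ at no cost. The main result, Theorem~\ref{thm:main}, and its converse, Theorem~\ref{thm:opt}, are in Section~\ref{sec:main}. Appendix~\ref{app:model} constructs systems with prescribed correlations, and Appendix~\ref{app:opt} uses them to prove the converse. The letters $C,c$ denote positive non-random constants whose values may change.

\section{The fluctuation term $|\sigma_n^2(\omega)-\bE\sigma_n^2|$}\label{sec:fluct}

Let $\cF_i^j$ be the sigma-algebra generated by the coordinates $\omega_l$ with $\max\{i,1\}\le l\le j$. For $i,k\ge0$ define the bounded $\cF_1^{i+k}$-measurable function
\[
c_{ik}(\omega)=\mu(f_if_{i+k})-\mu(f_i)\mu(f_{i+k}).
\]
The following three assumptions are those of~\cite{HS}.

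\medskip
\noindent{\bf Standing Assumption (SA1).} There is a summable non-increasing $\eta:\bN\to[0,\infty)$ such that, almost surely, $|c_{ik}|\le\eta(k)$ for all $i,k\ge0$.\hfill$\blacksquare$

\medskip
\noindent{\bf Standing Assumption (SA2).} There is a non-increasing sequence $\alpha(n)\to0$ such that $|\bP(E\cap F)-\bP(E)\bP(F)|\le\alpha(n)$ for all $i,n\ge1$, $E\in\cF_1^i$ and $F\in\cF_{i+n}^\infty$.\hfill$\blacksquare$

\medskip
\noindent{\bf Standing Assumption (SA3).} Almost surely, for all $0\le r\le i$ and $k\ge0$,
\[
|\mu(g\circ\varphi(i,\omega))-\mu(g\circ\varphi(r,\tau^{i-r}\omega))|\le C\eta(r)
\]
holds for $g=f\circ\varphi(k,\tau^i\omega)$ and for $g=f\cdot f\circ\varphi(k,\tau^i\omega)$.\hfill$\blacksquare$
\medskip

As $\eta$ and $\alpha$ are only upper bounds, we always take $\eta(1)>0$ and $\alpha\le1$. Since $f$ is bounded, (SA3) implies that almost surely
\begin{equation}\label{eq:mem}
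|c_{ik}-c_{rk}\circ\tau^{i-r}|\le C\eta(r)\qquad(0\le r\le i,\ k\ge0).
\end{equation}
Let $\Omega_1$ be a set of full measure on which (SA1) and~\eqref{eq:mem} hold. Besides $\rho(n)$ we shall need
\[
\beta(n)=\sum_{k=1}^\infty\eta(k)\min\{1,k/n\}.
\]
Observe that $\eta(1)/n\le\beta(n)\le\rho(n)$ and $\rho(n)\ge\eta(1)\sqrt{t_n/n}$.

\subsection{Decomposition by range of dependence}

For $m\ge0$ let $a_m=C_02^m\eta(\lceil2^{m-2}\rceil)$, where $C_0$ is a large constant to be fixed in Lemma~\ref{lem:dec}. If $\phi\ge0$ is non-decreasing and $\phi(2s)\le2\phi(s)$, then
\begin{equation}\label{eq:cond}
\sum_{m=0}^\infty a_m\phi(2^m)\le C\sum_{k=1}^\infty\eta(k)\phi(k),
\end{equation}
with $C$ independent of $\phi$. Indeed, the terms with $m\le2$ are at most $C\eta(1)\phi(1)$, and for $m\ge3$ the $m$th term is at most $C\sum_{2^{m-3}<k\le2^{m-2}}\eta(k)\phi(k)$.

Define the $\cF_1^{2^m}$-measurable functions
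\[
u_m=\sum_{0\le k\le2^{m-1}}(2-\delta_{k0})\,c_{2^m-k,k},\qquad
\hat y_0=u_0,\qquad \hat y_m=u_m-u_{m-1}\circ\tau^{2^{m-1}}\quad(m\ge1).
\]
We shall later work under a second measure, so we want bounds that hold everywhere on~$\Omega$. For this reason we truncate, setting $y_m=\max\{-a_m,\min\{a_m,\hat y_m\}\}$. Finally, let
\[
R_n^M=\sum_{m\ge M}\ \sum_{j=2^m}^n y_m\circ\tau^{j-2^m}\qquad\text{and}\qquad R_n=R_n^0,
\]
empty sums being zero.

\begin{lem}\label{lem:dec}
If $C_0$ is large enough, then on $\Omega_1$ we have $y_m\circ\tau^i=\hat y_m\circ\tau^i$ for all $m,i\ge0$, and
\[
|n\sigma_n^2-R_n|\le Cn\beta(n).
\]
\end{lem}

\begin{proof}
Expanding the square gives $n\sigma_n^2=\sum_{j=0}^{n-1}w_j$, where $w_j=\sum_{k=0}^j(2-\delta_{k0})c_{j-k,k}$. By~\eqref{eq:mem} with $i=j-k$ and $r=2^m-k$, we have for $j\ge2^m$
\begin{equation}\label{eq:um}
\Bigl|u_m\circ\tau^{j-2^m}-\sum_{0\le k\le2^{m-1}}(2-\delta_{k0})c_{j-k,k}\Bigr|\le C2^m\eta(\lceil2^{m-1}\rceil).
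\end{equation}
Use this for $m$ and $m-1$, and bound the terms with $2^{m-2}<k\le2^{m-1}$ by (SA1). The result is $|\hat y_m\circ\tau^{j-2^m}|\le C2^m\eta(\lceil2^{m-2}\rceil)$ for $m\ge1$. The same holds for $m=0$, as $u_0$ is bounded and $\eta(1)>0$. This proves the first claim.

Now let $2^M\le j<2^{M+1}$. The sum $\sum_{m\le M}y_m\circ\tau^{j-2^m}$ telescopes to $u_M\circ\tau^{j-2^M}$, which differs from $w_j$ by at most $Ca_M$, by~\eqref{eq:um} and (SA1). Hence
\[
|n\sigma_n^2-R_n|\le|w_0|+|w_n|+C\sum_{M:\,2^M\le n}2^Ma_M\le Cn\beta(n),
\]
by~\eqref{eq:cond} with $\phi(s)=\min\{s,n\}$.
\end{proof}

\subsection{A maximal inequality for a single range}

We quote four known facts.

\begin{enumerate}[(F1)]
\item If $u$ is $\cF_1^i$-measurable and $v$ is $\cF_{i+n}^\infty$-measurable, then $|\Cov(u,v)|\le4\alpha(n)\|u\|_\infty\|v\|_\infty$.
\item (Coupling, \cite[Lemma~5.2]{RioBook}.) Let $U$ be a random variable with $|U|\le b$, and let $\cA$ be a sigma-algebra such that $|\bP(E\cap F)-\bP(E)\bP(F)|\le a$ for $E\in\cA$, $F\in\sigma(U)$. Let $\upsilon$ be uniform on $[0,1]$ and independent of $\cA\vee\sigma(U)$. Then there is an $\cA\vee\sigma(U,\upsilon)$-measurable variable $U^*$, independent of $\cA$ and distributed as $U$, with $\bE|U-U^*|\le4ab$.
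\item (Fuk--Nagaev, \cite[Corollary~1.8]{Nag}.) Let $U_1,\dots,U_N$ be independent and centered, with $\sum\bE U_i^2\le V$, and let $\Gamma=\max_k|U_1+\dots+U_k|$. Then for $y>0$
\[
\bP(\Gamma>y)\le Cy^{-4}\sum\bE U_i^4+Ce^{-cy^2/V}.
\]
\item (Bernstein.) If in addition $|U_i|\le b$, then $\bP(\Gamma>y)\le Ce^{-cy^2/(V+by)}$.
\end{enumerate}
The constants in (F3) and (F4) are absolute. These maximal forms follow from the usual ones by Etemadi's inequality $\bP(\Gamma\ge3y)\le3\max_k\bP(|U_1+\dots+U_k|\ge y)$.

Extend $\alpha$ to $[0,\infty)$ by $\alpha(0)=1$ and $\alpha(s)=\alpha(\lfloor s\rfloor)$. For $x>0$ set
\[
A(x)=\int_0^x\alpha(s)\,\rd s,\qquad
\alpha_*(x)=\frac1{x^3}\int_0^xs^2\alpha(s)\,\rd s,
\]
\[
\Pi(n,x)=\frac{n\alpha_*(x)}x+\exp\Bigl(-\frac{x^2}{nA(x)}\Bigr).
\]
Both $A(x)/x$ and $\alpha_*(x)$ are non-increasing, and $\alpha\le3\alpha_*$. Consequently $\Pi$ is non-increasing in $x$ and non-decreasing in $n$, and $\Pi(4n,4x)\le\Pi(n,x)$. We also write
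\[
\phi_n(s)=\min\{n,\sqrt{nst_n}\},\qquad\text{so that}\qquad n\rho(n)=\sum_{k\ge1}\eta(k)\phi_n(k).
\]

\begin{lem}\label{lem:one}
Assume (SA2) with $\alpha(n)=O(n^{-\gamma})$ for some $\gamma>0$. There are constants $K,C$, depending only on $\alpha$, with the following property. Let $n\ge16$ and $\ell\ge1$ be integers. For $1\le j\le n$ let $\xi_j$ be centered and $\cF_{j-\ell+1}^j$-measurable, with $|\xi_j|\le1$, and put $\Gamma=\max_{k\le n}|\xi_1+\dots+\xi_k|$. If $x\ge\phi_n(\ell)$ and $x^2\ge nA(x)$, then
\[
\bE(\Gamma-Kx)_+\le Cx\bigl\{(\log n)^{-2}+\Pi(n,x)\bigr\}.
\]
\end{lem}

\begin{proof}
We take $K=L+2$ with $L\ge1$ large. Since $\Gamma\le n$, we may assume $x<n$. Then $x^2\ge n\ell t_n$, and in particular $\ell t_n\le x$. Put $\lambda=\min\{t_n,x^2/(nA(x))\}\ge1$, and note that
\begin{equation}\label{eq:lambda}
n(\ell+A(x))\le 2x^2/\lambda\qquad\text{and}\qquad e^{-2\lambda}\le(\log n)^{-2}+\Pi(n,x).
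\end{equation}

\emph{Blocks.} Let $q$ be an integer with $\ell\le q\le x$, to be chosen below. Set $\xi_j=0$ for $j>n$ and
\[
U_i=\sum_{2q(i-1)<j\le2qi}\xi_j,\qquad 1\le i\le\lceil n/(2q)\rceil.
\]
There are at most $n/q$ blocks. Enlarge the probability space by independent uniform variables $\upsilon_i$. Put $U_1^*=U_1$ and $U_2^*=U_2$. For $i\ge3$ let $U_i^*$ be given by (F2), applied to $U_i$, $\upsilon_i$ and $\cA_i=\cF_1^{2q(i-2)}$. The coordinates on which $U_i$ depends begin at least $2q+2-\ell\ge q$ steps after $2q(i-2)$, so $\bE|U_i-U_i^*|\le8q\alpha(q)$.

The variable $U_i^*$ is independent of $\cA_i\vee\sigma(\upsilon_j:j<i)$, and $U_1^*,\dots,U_{i-2}^*$ are measurable with respect to this sigma-algebra. Thus the $U_i^*$ with odd $i$ are independent, and so are those with even $i$. Let $\Gamma'$ and $\Gamma''$ be the maxima of the absolute partial sums of these two families. From $\Gamma\le2q+\sum|U_i-U_i^*|+\Gamma'+\Gamma''$ we get
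\begin{equation}\label{eq:split}
\frac{\bE(\Gamma-Kx)_+}x\le\frac{8n\alpha(q)}x+\int_L^\infty\bigl\{\bP(\Gamma'>sx)+\bP(\Gamma''>sx)\bigr\}\,\rd s.
\end{equation}

\emph{Moments of the blocks.} By (F1), a product of variables $\xi_i$ with $i\le j$ and a product of variables $\xi_i$ with $i\ge j+r$ have covariance at most $4\theta(r)$ in absolute value, where
\begin{equation}\label{eq:theta}
\theta(r)=1_{\{r<2\ell\}}+\alpha(r/2).
\end{equation}
We have $\sum_{0\le r<2q}\theta(r)\le2(\ell+A(q))$ and $\sum_{0\le r<2q}(r+1)^2\theta(r)\le C(\ell^3+q^3\alpha_*(q))$. The first bound gives $\sum_{j,j'}|\bE\xi_j\xi_{j'}|\le Cq(\ell+A(q))$, the sum being over one block. Hence, by~\eqref{eq:lambda},
\begin{equation}\label{eq:second}
\sum_i\bE U_i^2\le Cx^2/\lambda.
\end{equation}
Next, let $j_1\le j_2\le j_3\le j_4$ have largest consecutive gap $r$. Splitting the product at that gap yields
\[
|\bE\xi_{j_1}\xi_{j_2}\xi_{j_3}\xi_{j_4}|\le4\theta(r)+|\bE\xi_{j_1}\xi_{j_2}|\,|\bE\xi_{j_3}\xi_{j_4}|.
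\]
A block contains at most $6q(r+1)^2$ such quadruples. As $q\ell^3\le q^2\ell^2$, it follows that $\bE U_i^4\le C\{q^2(\ell+A(q))^2+q^4\alpha_*(q)\}$. Using $q^3\alpha_*(q)\le x^3\alpha_*(x)$ and $\ell+A(q)\le2x^2/n$, we arrive at
\begin{equation}\label{eq:fourth}
x^{-4}\sum_i\bE U_i^4\le C\Bigl\{\frac xn+\frac{n\alpha_*(x)}x\Bigr\}.
\end{equation}

\emph{The case $x\le n/\log^2n$.} Take $q=\lfloor x\rfloor$. The first term on the right of~\eqref{eq:split} is at most $24\Pi(n,x)$. By (F3), \eqref{eq:second} and~\eqref{eq:fourth}, for $s\ge1$ the integrand is at most
\[
Cs^{-4}\bigl\{(\log n)^{-2}+\Pi(n,x)\bigr\}+Ce^{-cs\lambda}.
\]

\emph{The case $x>n/\log^2n$.} Take $q=\lfloor x/t_n\rfloor\ge\ell$. The first term on the right of~\eqref{eq:split} is at most $8(\log n)^2\alpha(n/(t_n\log^2n))\le C(\log n)^{-2}$, by the polynomial decay of $\alpha$. Since $|U_i^*|\le2x/\lambda$, (F4) and~\eqref{eq:second} bound the integrand by $Ce^{-cs\lambda}$ for $s\ge1$.

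In both cases $\int_L^\infty e^{-cs\lambda}\,\rd s\le Ce^{-2\lambda}$ once $L\ge2/c$, and~\eqref{eq:lambda} finishes the proof.
\end{proof}

\subsection{Summing over the ranges}

Call a positive non-decreasing sequence $(B_n)$ \emph{admissible} if $\sum_n\Pi(n,B_n)/n<\infty$.

\begin{lem}\label{lem:adm}
\begin{enumerate}[(i)]
\item If $\sum\alpha(n)<\infty$, then $B_n=\sqrt{2A(\infty)nt_n}$ is admissible.
\item Let $\alpha(n)=O(n^{-\gamma})$, $0<\gamma\le1$. Let $(B_n)$ be positive and non-decreasing, with $\sum B_n^{-1-\gamma}<\infty$. If $\gamma=1$, assume also that $B_n\ge\sqrt{nt_n\log n}$ for large $n$. Then a constant multiple of $(B_n)$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The exponential term of $\Pi(n,B_n)$ is at most $(\log n)^{-2}$. Since $B_n\ge\sqrt n$,
\[
\sum_n\frac{\alpha_*(B_n)}{B_n}\le\sum_n\frac1{n^2}\int_0^{\sqrt n}s^2\alpha(s)\,\rd s\le2A(\infty).
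\]

(ii) Here $\alpha_*(x)\le Cx^{-\gamma}$. If $\gamma<1$, then $A(x)\le Cx^{1-\gamma}$, and $e^{-u}\le1/u$ gives $\Pi(n,x)\le Cnx^{-1-\gamma}$. If $\gamma=1$, then $A(x)\le C_1\log x$ for $x\ge2$. For large $n$ the exponential term is therefore at most $(\log n)^{-2}$ at $x=\sqrt{2C_1nt_n\log n}$, hence also at $x=\sqrt{2C_1}B_n$.
\end{proof}

The next result uses only the measurability and the bounds of the functions $y_m$. It therefore holds for every probability measure on $\Omega$ that satisfies (SA2).

\begin{prop}\label{prop:all}
Assume (SA2) with $\alpha(n)=O(n^{-\gamma})$ for some $\gamma>0$, and let $(B_n)$ be admissible. There is a constant $C$ such that for each $M\ge0$, almost surely,
\[
|R_n^M-\bE R_n^M|\le C\sum_{m\ge M}a_m\bigl(\phi_n(2^m)+B_n\bigr)\qquad\text{for all large $n$.}
\]
In particular, $R_n-\bE R_n=O(n\rho(n)+B_n)$ almost surely.
\end{prop}

\begin{proof}
For large $j$ let $N=2^{j+1}$ and $B=4B_{2^j}$. Then
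\[
\Pi(N,B)\le\Pi(2^{j-1},B_{2^j})\le2\sum_{2^{j-1}<n\le2^j}\Pi(n,B_n)/n,
\]
so $\Pi(N,B)$ is summable in $j$. In particular $B^2\ge NA(B)$ for large $j$, and then $x^2\ge NA(x)$ for all $x\ge B$.

Discard any $m$ with $a_m=0$, for which $y_m=0$. For the others, apply Lemma~\ref{lem:one} with $N$ in place of $n$, with $\ell=2^m$ and $x=x_m=\phi_N(2^m)+B$, and with
\[
\xi_i=\frac{y_m\circ\tau^{i-2^m}-\bE[y_m\circ\tau^{i-2^m}]}{2a_m}\quad(i\ge2^m),\qquad \xi_i=0\quad(i<2^m).
\]
Denoting the corresponding maximum by $\Gamma_m$, we obtain
\[
\bE\sum_{m\ge M}a_m(\Gamma_m-Kx_m)_+\le C\bigl\{j^{-2}+\Pi(N,B)\bigr\}\sum_{m\ge M}a_mx_m.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely for all large $j$,
\[
\max_{n\le N}|R_n^M-\bE R_n^M|\le2\sum_{m\ge M}a_m\Gamma_m\le2(K+1)\sum_{m\ge M}a_mx_m.
\]
For $2^j\le n\le N$ we have $x_m\le4(\phi_n(2^m)+B_n)$, which proves the first claim. The second follows from~\eqref{eq:cond}.
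\end{proof}

Lemma~\ref{lem:dec}, Proposition~\ref{prop:all} and the inequality $\beta\le\rho$ give the result of this section.

\begin{thm}\label{thm:fluct}
Assume (SA1)--(SA3), with $\alpha(n)=O(n^{-\gamma})$ for some $\gamma>0$, and let $(B_n)$ be admissible. Then $\sigma_n^2-\bE\sigma_n^2=O(\rho(n)+B_n/n)$ almost surely.
\end{thm}

\section{The mean term $|\bE\sigma_n^2-\sigma^2|$}\label{sec:mean}

\noindent{\bf Standing Assumption (AMS).} The measure $\bP$ is asymptotically mean stationary: there is a probability measure $\bar\bP$, with expectation $\bar\bE$, such that
\begin{equation}\label{eq:AMS}
\frac1n\sum_{i=0}^{n-1}\bE[g\circ\tau^i]\longrightarrow\bar\bE g
\end{equation}
for every bounded measurable $g:\Omega\to\bR$.\hfill$\blacksquare$
\medskip

Clearly $\bar\bP$ is $\tau$-invariant. Assumption (SA4) of~\cite{HS} consists of (AMS) together with a uniform rate $O(n^{-\zeta})$ in~\eqref{eq:AMS} for the functions $\mu(f_rf_{r+k})$ and $\mu(f_r)\mu(f_{r+k})$. We assume no such rate. Instead of estimating $\bE\sigma_n^2$ directly, we pass to a measure under which the mean is easy to compute.

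\subsection{Reduction to a periodic selection process}

Let $\cT=\bigcap_n\cF_n^\infty=\bigcap_n\tau^{-n}\cF$ be the tail sigma-algebra, and let $\|\cdot\|$ denote the total variation norm.

\begin{prop}\label{prop:periodic}
Assume (SA2) and (AMS). There are an integer $d\ge1$ and a $\tau^d$-invariant probability measure $\bQ$ on $\Omega$ such that
\begin{enumerate}[(i)]
\item $\bar\bP=d^{-1}\sum_{j=0}^{d-1}\tau^j_*\bQ$;
\item $\|\tau_*^n\bP-\tau^n_*\bQ\|\to0$, and $\bP=\bQ$ on $\cT$;
\item $\bQ$ satisfies (SA2) with the same sequence $\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
By (SA2), a tail event is independent of every $\cF_1^i$, hence of itself. Since $\tau^{-1}\cT\subset\cT$, each measure $\bP_i=\tau_*^i\bP$ takes only the values $0$ and $1$ on $\cT$. Write $i\sim j$ if $\bP_i=\bP_j$ on~$\cT$. Then $i\sim j$ implies $i+1\sim j+1$. If $i\not\sim j$, choose $E_{ij}\in\cT$ with $\bP_i(E_{ij})=1$ and $\bP_j(E_{ij})=0$.

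Suppose that $i\not\sim j$ whenever $i\ne j$. The sets $E_i=\bigcap_{j\ne i}E_{ij}$ then satisfy $\bP_j(E_i)=\delta_{ij}$. By~\eqref{eq:AMS}, $\bar\bP(E_i)=0$ for every $i$, whereas $\bar\bP(\bigcup_iE_i)=1$. This is impossible.

So there is a least $d\ge1$ such that $i\sim i+d$ for some $i$. Increasing $i$, we may assume that $d$ divides $i$. Let $E=\bigcap_{0<j<d}E_{i,i+j}$, with $E=\Omega$ if $d=1$. For $j\ge i$, the number $\bP_j(E)$ equals $1$ if $d$ divides $j$ and $0$ otherwise. Define $\bQ(F)=d\,\bar\bP(E\cap F)$. By~\eqref{eq:AMS},
\[
\bQ(F)=\lim_{n\to\infty}\frac1n\sum_{l=0}^{n-1}\bP_{ld}(F),\qquad F\in\cF.
\]
This formula shows that the measure $\bQ$ has mass one, is $\tau^d$-invariant, satisfies (i), and agrees with $\bP_i$ on $\cT$.

Let $h$ be the density of $\bP_i-\bQ$ with respect to $\nu=(\bP_i+\bQ)/2$. By reverse martingale convergence,
\[
\|\tau_*^n(\bP_i-\bQ)\|=\|\bE_\nu[h\,|\,\tau^{-n}\cF]\|_{L^1(\nu)}\longrightarrow\|\bE_\nu[h\,|\,\cT]\|_{L^1(\nu)}=0.
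\]
As $\bQ=\tau_*^i\bQ$, this is the first part of (ii). The second part follows because a tail event belongs to $\tau^{-n}\cF$ for every $n$. Finally, each $\bP_j$ satisfies (SA2) with the sequence $\alpha$, and $\|\bP_{ld}-\bQ\|\to0$ as $l\to\infty$. This gives (iii).
\end{proof}

\subsection{The limit variance}

The formula for $\sigma^2$ in the next lemma is that of~\cite{HS}.

\begin{lem}\label{lem:limit}
Assume (SA1)--(SA3) and (AMS). The limits $V_k=\lim_{i\to\infty}\bar\bE c_{ik}$ exist and satisfy $|V_k|\le\eta(k)$. With
\begin{equation}\label{eq:sigma}
\sigma^2=\sum_{k=0}^\infty(2-\delta_{k0})V_k
\end{equation}
we have $|\bE_\bQ R_n-n\sigma^2|\le Cn\beta(n)$.
\end{lem}

\begin{proof}
Let $r\le i$ and $j\ge0$. On $\Omega_1$, (SA1) and~\eqref{eq:mem} give
\[
|c_{ik}\circ\tau^j-c_{rk}\circ\tau^{j+i-r}|\le C\eta(r)\qquad\text{and}\qquad|c_{rk}\circ\tau^j|\le\eta(k)+C\eta(r).
\]
Take expectations and average over $j$. By~\eqref{eq:AMS}, $|\bar\bE c_{ik}-\bar\bE c_{rk}|\le C\eta(r)$ and $|\bar\bE c_{rk}|\le\eta(k)+C\eta(r)$. Hence $V_k$ exists, $|V_k|\le\eta(k)$, and $|\bar\bE c_{rk}-V_k|\le C\eta(r)$. Since $r\eta(r)\to0$, it follows that $\bar\bE u_m\to\sigma^2$. Lemma~\ref{lem:dec} and~\eqref{eq:AMS} give $\bar\bE y_m=\bar\bE\hat y_m$, so by telescoping $\sum_m\bar\bE y_m=\sigma^2$.

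By $\tau^d$-invariance and Proposition~\ref{prop:periodic}(i), any $d$ consecutive terms of the sequence $(\bE_\bQ[y_m\circ\tau^i])_{i\ge0}$ add up to $d\,\bar\bE y_m$. The function $y_m$ occurs $(n-2^m+1)_+$ times in $R_n$. Therefore, by~\eqref{eq:cond},
\[
|\bE_\bQ R_n-n\sigma^2|\le\sum_{m\ge0}a_m\bigl(2d+\min\{2^m,n\}\bigr)\le Cn\beta(n).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:tail}
If $b_n\to\infty$, then the two functions $\limsup_n\pm(R_n-n\sigma^2)/b_n$ are $\cT$-measurable. In particular, each has the same distribution under $\bP$ as under $\bQ$.
\end{lem}

\begin{proof}
Fix $r$. Deleting from $R_n$ all terms $y_m\circ\tau^i$ with $i<r$ leaves an $\cF_{r+1}^\infty$-measurable function. It changes $R_n$ by at most $r\sum_ma_m<\infty$, everywhere on $\Omega$, so the upper limits are unaffected.
\end{proof}

\begin{thm}\label{thm:mean}
Assume (SA1)--(SA3) and (AMS), with $\alpha(n)=O(n^{-\gamma})$ for some $\gamma>0$, and let $(B_n)$ be admissible. Then $\Delta_n=O(\rho(n)+B_n/n)$ almost surely, and $\bE\sigma_n^2-\sigma^2=O(\rho(n)+B_n/n)$.
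\end{thm}

\begin{proof}
Proposition~\ref{prop:all}, applied to $\bQ$, and Lemma~\ref{lem:limit} show that $R_n-n\sigma^2=O(n\rho(n)+B_n)$ holds $\bQ$-almost surely. By Lemma~\ref{lem:tail} it holds $\bP$-almost surely, and Lemma~\ref{lem:dec} gives the first claim. For the second, evaluate the first claim and Theorem~\ref{thm:fluct} at one $\omega$ where both hold.
\end{proof}

\section{Conclusions}\label{sec:main}

\subsection{Main result}

\begin{thm}\label{thm:main}
Assume (SA1)--(SA3) and (AMS). Let $\rho$ and $\sigma^2$ be given by~\eqref{eq:rho} and~\eqref{eq:sigma}, and let $\Delta_n=|\sigma_n^2-\sigma^2|$.
\begin{enumerate}[(i)]
\item If $\sum\alpha(k)<\infty$, then $\Delta_n=O(\rho(n))$ almost surely.
\item Let $\alpha(n)=O(n^{-\gamma})$, $0<\gamma\le1$, and let $(B_n)$ be positive and non-decreasing, with $\sum B_n^{-1-\gamma}<\infty$. If $\gamma=1$, assume also that $B_n\ge\sqrt{nt_n\log n}$ for large $n$. Then $\Delta_n=O(\rho(n)+B_n/n)$ almost surely.
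\item If $\sum\alpha(k)<\infty$ and $\sum\sqrt k\,\eta(k)<\infty$, then $\kappa=\lim_n(n\Var_\bP\sigma_n^2)^{1/2}$ exists in $[0,\infty)$, and for either sign
\[
\limsup_{n\to\infty}\pm\sqrt{\frac n{2\log\log n}}\,(\sigma_n^2-\sigma^2)=\kappa\qquad\text{almost surely.}
\]
\end{enumerate}
In particular, \eqref{eq:new} holds when $\eta(n)=O(n^{-\psi})$, $\psi>1$, and $\alpha(n)=O(n^{-\gamma})$, $\gamma>0$.
\end{thm}

For part (iii) we use the following case of a theorem of Rio~\cite{RioLIL}. If $(\Xi_l)$ is a bounded, centered, strictly stationary real sequence with summable strong mixing coefficients, then $s=\lim_n(n^{-1}\Var\sum_{l<n}\Xi_l)^{1/2}$ exists and $\limsup_n\pm(2nt_n)^{-1/2}\sum_{l<n}\Xi_l=s$ almost surely. (The case $s=0$ follows from the case $s>0$ by adding a small multiple of an independent sequence of fair signs.)

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A summable non-increasing $\alpha$ is $O(1/n)$. Hence (i) and (ii) follow from Theorem~\ref{thm:mean}, Lemma~\ref{lem:adm} and the bound $\rho(n)\ge\eta(1)\sqrt{t_n/n}$. To get~\eqref{eq:new}, use (i) if $\gamma>1$, and (ii) with $B_n=(n\log n)^{1/(1+\gamma)}\log^\delta n$ otherwise.

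We turn to (iii). By~\eqref{eq:cond}, $\ve_M=\sum_{m\ge M}a_m2^{m/2}$ tends to zero. By dominated convergence, $n\beta(n)=o(\sqrt n)$, so the errors in Lemmas~\ref{lem:dec} and~\ref{lem:limit} are $o(\sqrt n)$.

Fix $M\ge1$, and let $g=\sum_{m<M}y_m$ and $H_n=\sum_{i<n}g\circ\tau^i$. Then $R_n-H_n-R_n^M$ is bounded uniformly in $n$ and $\omega$. Under $\bQ$, the variables $\Xi_l=(H_d-d\,\bar\bE g)\circ\tau^{ld}$ satisfy the hypotheses of Rio's theorem, by Proposition~\ref{prop:periodic} and because $H_d$ depends on finitely many coordinates. Thus $\kappa_M=\lim_n(n^{-1}\Var_\bQ H_n)^{1/2}$ exists, and
\[
\limsup_n\pm(2nt_n)^{-1/2}(H_n-\bE_\bQ H_n)=\kappa_M\qquad\text{$\bQ$-almost surely.}
\]
By Proposition~\ref{prop:all} and Lemma~\ref{lem:adm}(i), $\bQ$-almost surely $|R_n^M-\bE_\bQ R_n^M|\le C\ve_M\sqrt{nt_n}$ for large $n$, with $C$ independent of $M$. Lemmas~\ref{lem:limit}, \ref{lem:tail} and~\ref{lem:dec} now give
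\begin{equation}\label{eq:kappaM}
\Bigl|\limsup_n\pm\sqrt{n/(2t_n)}\,(\sigma_n^2-\sigma^2)-\kappa_M\Bigr|\le C\ve_M\qquad\text{$\bP$-almost surely.}
\end{equation}

It remains to identify $\lim_M\kappa_M$. The difference between the covariances of $g\circ\tau^i$ and $g\circ\tau^{i+k}$ under $\bP$ and under $\bQ$ tends to zero as $i\to\infty$, by Proposition~\ref{prop:periodic}(ii). By (F1) it is dominated by a summable function of $k$. Hence $n^{-1}\Var_\bP H_n\to\kappa_M^2$. The covariance bound~\eqref{eq:theta} and Minkowski's inequality give $(\Var_\bP R_n^M)^{1/2}\le C\ve_M\sqrt n$. Therefore every limit point of $(n\Var_\bP\sigma_n^2)^{1/2}$ lies within $C\ve_M$ of $\kappa_M$, for every $M$. So $\kappa$ exists, $\kappa_M\to\kappa$, and~\eqref{eq:kappaM} completes the proof.
\end{proof}

\subsection{Optimality}

Given sequences $\eta$ and $\alpha$ as in Section~\ref{sec:fluct}, let $\cC(\eta,\alpha)$ be the class of all systems satisfying (SA1)--(SA3) and (AMS) with these sequences. The next theorem is proved in Appendix~\ref{app:opt}. Both of its examples have stationary $\bP$, so they also satisfy (SA4) of~\cite{HS} for every $\zeta$.

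\begin{thm}\label{thm:opt}
Every class $\cC(\eta,\alpha)$ contains two systems, each built from two maps and having $\sigma^2>0$, with the following properties.
\begin{enumerate}[(i)]
\item In the first, the maps are chosen by independent fair coin tosses, and almost surely $\limsup_n\Delta_n/\rho(n)>0$.
\item In the second, $\bP$ is stationary. If $\sum\alpha(k)=\infty$, then $\limsup_n\sqrt{n/t_n}\,\Delta_n=\infty$ almost surely. If $\alpha(n)=Cn^{-\gamma}$ for large $n$, and $(B_n)$ is any positive non-decreasing sequence with $\sum B_n^{-1-\gamma}=\infty$, then $\limsup_nn\Delta_n/B_n=\infty$ almost surely.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:iff}
\begin{enumerate}[(i)]
\item The bound $\Delta_n=O(\sqrt{\log\log n/n})$ holds almost surely for every system in $\cC(\eta,\alpha)$ if and only if $\sum\alpha(k)<\infty$ and $\sum\sqrt k\,\eta(k)<\infty$.
\item Let $\eta(n)=Cn^{-\psi}$ and $\alpha(n)=Cn^{-\gamma}$ for large $n$, where $\psi>1$ and $\gamma>0$. Let $r_n=n^{-a}(\log n)^b(\log\log n)^{b'}$ with $a,b,b'\in\bR$. Then $\Delta_n=O(r_n)$ holds almost surely for every system in $\cC(\eta,\alpha)$ if and only if
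\[
\rho_\psi(n)=O(r_n)\qquad\text{and}\qquad\sum_n(nr_n)^{-1-\gamma}<\infty.
\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from the two theorems, since $\sqrt{n/t_n}\,\rho(n)\to\sum\sqrt k\,\eta(k)\in(0,\infty]$.

In (ii), the ratio of two sequences of the given form has a limit in $[0,\infty]$. If the first condition fails, then $r_n=o(\rho(n))$ and Theorem~\ref{thm:opt}(i) applies. If it holds, then $a\le\frac12$, so $B_n=nr_n$ is eventually increasing. The series condition is then necessary by Theorem~\ref{thm:opt}(ii) and sufficient by Theorem~\ref{thm:main}. Note that for $\gamma=1$ it forces $B_n/\sqrt{nt_n\log n}\to\infty$.
\end{proof}

\subsection{Consequences for normal approximation}

Let $d_W$ be the $1$-Wasserstein distance and $Z\sim\cN(0,1)$. Since $d_W(aZ,bZ)=\sqrt{2/\pi}\,|a-b|$ for $a,b\ge0$, the triangle inequality gives, when $\sigma>0$,
\[
\Bigl|d_W(\bar W_n,\sigma Z)-\sqrt{\frac2\pi}\,\frac{\Delta_n}{\sigma_n+\sigma}\Bigr|\le d_W(\bar W_n,\sigma_nZ).
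\]
So our bounds pass to the quenched central limit theorem whenever the right side is under control. Conditions for it to be $O(n^{-1/2})$ are given in~\cite{LS}. In that situation Theorem~\ref{thm:main}(iii) yields the exact constant.

\begin{cor}
In the setting of Theorem~\ref{thm:main}(iii), suppose that $\sigma>0$ and that almost surely $d_W(\bar W_n,\sigma_nZ)=o(\sqrt{t_n/n})$. Then, almost surely,
\[
\limsup_{n\to\infty}\sqrt{\frac n{\log\log n}}\;d_W(\bar W_n,\sigma Z)=\frac\kappa{\sigma\sqrt\pi}.
\]
\end{cor}

For a vector-valued observable, parts (i) and (ii) of Theorem~\ref{thm:main} hold for the covariance matrices by polarization, as in~\cite{HS}, provided the assumptions hold for the components of $f$ and their pairwise sums.

\appendix

\section{Systems with prescribed correlations}\label{app:model}

\begin{lem}\label{lem:model}
Let $(p_k)_{k\ge0}$ be a probability vector, and put $q_k=p_k\prod_{1\le j<k}(1-p_j)$ for $k\ge1$. Let $F_k:\Omega_0^k\to\{-1,1\}$, $k\ge1$, be measurable. There exist $X$, $(T_a)_{a\in\Omega_0}$, $\mu$ and $f$, with $|f|\le2$, such that for all $\omega\in\Omega$, $i\ge0$ and $k\ge1$,
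\[
\mu(f_i)=0,\qquad\mu(f_i^2)=1+\sum_{j\ge1}q_j,\qquad\mu(f_if_{i+k})=q_kF_k(\omega_{i+1},\dots,\omega_{i+k}).
\]
In particular, the left side of the inequality in (SA3) vanishes.
\end{lem}

\begin{proof}
Let $X=(\bN\times\{-1,1\})^\bN\times\Omega_0^{\bZ_+}$, with points $x=((l_j,z_j)_{j\ge0},(e_j)_{j\ge1})$. The map $T_a$ shifts the first sequence and records $a$ in the second:
\[
T_ax=\bigl((l_{j+1},z_{j+1})_{j\ge0},(a,e_1,e_2,\dots)\bigr).
\]
Under $\mu$, let the labels $l_j$ have law $(p_k)$ and let the $z_j$ be fair signs, all independent, and let $(e_j)$ be any fixed sequence. Put $J_i=\inf\{j\ge1:l_{i+j}=j\}$, so that $\mu(J_i=k)=q_k$. With $F_0=1$, define
\[
f(x)=z_0F_{l_0}(e_{l_0},\dots,e_1)+z_{J_0}1_{\{J_0<\infty\}}.
\]
Condition on the labels. Then $f_i$ is the sum of $\pm z_i$ and, if $J_i<\infty$, of $z_{i+J_i}$. This gives the first two identities.

For $k\ge1$, the functions $f_i$ and $f_{i+k}$ are conditionally uncorrelated unless they share a sign $z_j$. The equality $i+J_i=i+k+J_{i+k}<\infty$ is impossible, since the label at that site would equal both $J_i$ and $J_i-k$. So they share a sign exactly when $J_i=k$. In that case $l_{i+k}=k$, and the coefficient of $z_{i+k}$ in $f_{i+k}$ is $F_k(\omega_{i+1},\dots,\omega_{i+k})$. The third identity follows.
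\end{proof}

Regarding $F_k$ as a function on $\Omega$, we have for these systems
\begin{equation}\label{eq:model}
n\sigma_n^2=n\Bigl(1+\sum_{k\ge1}q_k\Bigr)+2\sum_{k=1}^{n-1}q_k\sum_{i=0}^{n-1-k}F_k\circ\tau^i.
\end{equation}
If $p_k\le C\eta(k)$, then (SA1) holds after $f$ is multiplied by a small constant. This does not affect any assertion of Theorem~\ref{thm:opt}, so we omit the constant.

\begin{remark}
It matters that~\eqref{eq:AMS} holds for all bounded measurable $g$, as is assumed in~\cite{HS}. To see this, take $\Omega_0=\{-1,1\}^{\bZ_+}$, $F_k(\omega)=\omega_1(k)$ and $p_k\asymp k^{-\psi}$. Let the signs $\omega_i(k)$ be independent with means $\min\{1,k^\psi i^{-\zeta}\}$, where $0<\zeta<1$, and let $\bar\bP$ be the law of independent fair signs. For $k\ge1$,
\[
\bE[c_{rk}\circ\tau^i]-\bar\bE c_{rk}\asymp\min\{k^{-\psi},(r+i+1)^{-\zeta}\}.
\]
So~\eqref{eq:AMS} holds at the uniform rate $n^{-\zeta}$ for the correlation functions, while the terms $k\le n^{\zeta/\psi}$ in~\eqref{eq:model} give $\bE\sigma_n^2-\sigma^2\ge cn^{\zeta/\psi-\zeta}$. Thus the $\zeta$-term of~\cite{HS} cannot be avoided if (AMS) is dropped and only this rate is kept. Theorem~\ref{thm:fluct} still applies in that setting.
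\end{remark}

\section{Proof of optimality}\label{app:opt}

Here $\Omega_0=\{-1,1\}$ and $D_n=n(\sigma_n^2-\sigma^2)$.

\subsection{Independent selection: proof of Theorem~\ref{thm:opt}(i)}

Let $\bP$ be the fair coin measure and $p_k=\eta(k)/\sum_{j\ge0}\eta(j)$. For $k\ge1$ we have $p_k\le\frac12$, hence $1-p_k\ge4^{-p_k}$. Thus $p_k/4\le q_k\le p_k$.

If $\limsup_n\beta(n)/\rho(n)>0$, take $F_k\equiv1$. Then $\Delta_n=2\sum_kq_k\min\{1,k/n\}\ge c\beta(n)$, and we are done. Assume from now on that $\beta(n)=o(\rho(n))$.

Let $F_k$ be the sign of $\omega_1+\dots+\omega_{k'}$, where $k'$ is the largest odd integer not exceeding~$k$. Then $\bE F_k=0$, so $\sigma^2=1+\sum q_k$ and $D_n$ is the last term of~\eqref{eq:model}. We bound its upper tail from below by a change of measure.

For $0\le h<1$ let $\bP^h$ be the law of independent signs with mean $h$, and let $s_k(h)$ be the mean of $F_k$ under $\bP^h$. For $k=2r+1$, differentiating the binomial tail gives
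\[
s_k'(h)=k\binom{2r}r4^{-r}(1-h^2)^r.
\]
This is nonnegative, and it is at least $\sqrt k/4$ for $h\le k^{-1/2}$. Since $s_k(0)=0$, we get $s_k(h)\ge\frac18\min\{1,h\sqrt k\}$ for all $k\ge1$, odd or even. Choose $h=\sqrt{t_n/n}$. The mean of $D_n$ under $\bP^h$ is then
\[
2\sum_{k\ge1}(n-k)_+q_ks_k(h)\ge cn\rho(n)-Cn\beta(n).
\]

Under $\bP^h$, the functions $F_k\circ\tau^i$ and $F_k\circ\tau^j$ are independent for $|i-j|\ge k$. So the standard deviation of $D_n$ is at most $Cn\sum_{1\le k<n}\eta(k)\sqrt{k/n}$. If $\ve>0$ and $t_n\ge\ve^{-2}$, then
\[
\sqrt u\le\ve\min\{1,\sqrt{ut_n}\}+u/\ve\qquad(u\ge0),
\]
as one sees by separating the cases $\sqrt u\le\ve$ and $\sqrt u>\ve$. The standard deviation is therefore at most $Cn(\ve\rho(n)+\beta(n)/\ve)$ for large $n$, and so it is $o(n\rho(n))$.

By Chebyshev's inequality there is $c_1>0$ such that the events $E_n=\{D_n\ge c_1n\rho(n)\}\in\cF_1^n$ satisfy $\bP^h(E_n)\to1$. By the Cauchy--Schwarz inequality,
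\[
\bP^h(E_n)^2\le\bP(E_n)\,\bE\prod_{j=1}^n(1+h\omega_j)^2=\bP(E_n)(1+h^2)^n\le\bP(E_n)\log n.
\]
Hence $\bP(E_n)\ge1/(2\log n)$ for large $n$.

As $n$ runs through the powers of two, the events $\tau^{-n}E_n\in\cF_{n+1}^{2n}$ are independent, and their probabilities have a divergent sum. Almost surely, infinitely many of them occur. Counting the pairs $(i,k)$ with $i<n\le i+k<2n$ gives
\[
|D_{2n}-D_n-D_n\circ\tau^n|\le2\sum_kq_k\min\{k,n\}=o(n\rho(n)).
\]
So, almost surely, $2\Delta_{2n}+\Delta_n\ge\frac12c_1\rho(n)$ for infinitely many $n$. Since $\rho(2n)\le\rho(n)$, this gives $\limsup_n\Delta_n/\rho(n)\ge c_1/6$.\qed

\subsection{Slowly mixing selection: proof of Theorem~\ref{thm:opt}(ii)}

Let $L_s$, $s\in\bZ$, be independent copies of an $\bN$-valued variable $L$ with
\[
\bP(L=l)=\frac{\alpha(l)-\alpha(l+1)}{2l}\qquad(l\ge1),
\]
the remaining mass being at $0$. Then
\[
\bE L\le\tfrac12,\qquad\bE(L-n)_+\le\tfrac12\alpha(n),\qquad\bE L^2=\tfrac12\sum_{l\ge1}\alpha(l).
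\]
Set $\omega_j=1$ if $j$ is covered by one of the intervals $[s,s+L_s)$, and $\omega_j=-1$ otherwise. This sequence is stationary, and $(\omega_j)_{j\ge1}$ is our selection process.

The past $(\omega_j)_{j\le0}$ is a function of $(L_s)_{s\le0}$. The future $(\omega_j)_{j\ge n}$ agrees with a function of $(L_s)_{s\ge1}$ unless $s+L_s>n$ for some $s\le0$, an event of probability at most $\bE(L-n)_+$. Hence (SA2) holds with the given $\alpha$. Moreover, $\lambda=\bP(\omega_j=-1)\ge1-\bE L\ge\frac12$.

Apply Lemma~\ref{lem:model} with $p_0=p_1=\frac12$ and $F_1(\omega)=\omega_1$. By~\eqref{eq:model}, $n\sigma_n^2=\frac32n+\sum_{j=1}^{n-1}\omega_j$, and $\sigma^2=\frac52-2\lambda>0$.

Let $\nu_0<\nu_1<\cdots$ be the uncovered positive integers. By the ergodic theorem, $\nu_i/i\to1/\lambda\le2$ almost surely. The $\nu_i$ are stopping times for $(L_s)$, and no interval that starts at or before $\nu_i$ covers a later site. Therefore the gaps $G_i=\nu_i-\nu_{i-1}$ are independent and identically distributed. They satisfy $G_i>L_{\nu_{i-1}+1}$, where the right side is distributed as~$L$. Also,
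\begin{equation}\label{eq:gap}
D_{\nu_i}-D_{\nu_{i-1}}=2(\lambda G_i-1)\ge G_i-2.
\end{equation}

If $\sum\alpha(l)=\infty$, the increments in~\eqref{eq:gap} have infinite second moment. Strassen's converse to the law of the iterated logarithm~\cite{Str} states that the partial sums $\Sigma_i$ of any i.i.d.\ sequence with infinite second moment satisfy $\limsup_i|\Sigma_i|/\sqrt{it_i}=\infty$ almost surely. Since $\nu_i\sim i/\lambda$, the first claim follows.

If $\alpha(n)=Cn^{-\gamma}$ for large $n$, then $\bP(G_1>x)\ge\bP(L\ge x)\ge cx^{-1-\gamma}$ for $x\ge1$. Let $(B_n)$ be positive and non-decreasing with $\sum B_n^{-1-\gamma}=\infty$, and let $M\ge1$. Then $\sum_i\bP(G_i>MB_{3i}+2)=\infty$. By the Borel--Cantelli lemma and~\eqref{eq:gap}, almost surely $D_{\nu_i}-D_{\nu_{i-1}}\ge MB_{3i}$ for infinitely many $i$. As $\nu_i\le3i$ for large $i$, we get $\limsup_n|D_n|/B_n\ge M/2$. Since $M$ is arbitrary, the second claim follows.\qed

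\end{document}
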